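\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}

\keywords{P\'olya-Carlson dichotomy, almost quasi-polynomial, Artin-Mazur zeta function}
\subjclass[2020]{Primary: 30B40, 11B37. Secondary: 11J87, 37P35.}

\begin{document}
\title[Perturbed rational functions: a short proof]{A short proof of the P\'olya-Carlson dichotomy for perturbed rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nx^n$ be a stable rational power series with algebraic coefficients and let $f$ be an almost quasi-polynomial. Baril Boudreau, Holmes, and Nguyen proved that $\sum f(n)a_nx^n$ is rational if $f$ is a quasi-polynomial and has a natural boundary if it is not. We give a short proof of their theorem. Its analytic part consists of inverting one Vandermonde matrix and taking one average over roots of unity. Its arithmetic part is Liouville's inequality together with the classical theorem that $|a_n|^{1/n}$ converges, which turns out to be a special case of the result being proved. The applications to the problems of Byszewski-Cornelissen and Bell-Miles-Ward are obtained with no diophantine approximation at all.
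\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The purpose of this note is to simplify the proof of the main theorem of Baril Boudreau, Holmes, and Nguyen \cite{BHN}. We begin with the dynamical problem that led to it. The theorem itself is stated as Theorem~\ref{thm:main}, once the necessary vocabulary is in place.

Consider an abelian variety $X$ of dimension $g$ over an algebraically closed field, and an endomorphism $\varphi$ of $X$ each of whose iterates $\varphi^n$ has a finite number $N_n(\varphi)$ of fixed points. Its Artin-Mazur zeta function is
$$\zeta_\varphi(x)=\exp\left(\sum_{n=1}^\infty \frac{N_n(\varphi)}{n}x^n\right).$$
By \cite[Propositions~5.1 and~5.2]{BC}, one has $\deg(\varphi^n-1)=\prod_{i=1}^{2g}(\xi_i^n-1)$ for certain algebraic numbers $\xi_i$ that are not roots of unity, and the radius of convergence of $\zeta_\varphi$ is the reciprocal of $\Lambda=\prod_i\max\{|\xi_i|,1\}$. Byszewski and Cornelissen proved the following statement when no $\xi_i$ lies on the unit circle and asked about the general case \cite[Theorem~5.5 and Question~5.6]{BC}. The answer was given in \cite[Theorem~1.2]{BHN}.

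\begin{theorem}[Baril Boudreau-Holmes-Nguyen]\label{thm:BC}
If $\varphi^n-1$ is inseparable for some $n\geq 1$, then the circle $|x|=1/\Lambda$ is a natural boundary of $\zeta_\varphi$.
\end{theorem}

In \cite{BHN} this result, as well as the solution of a problem of Bell, Miles, and Ward \cite{BMW}, is deduced from Theorem~\ref{thm:main}. That theorem concerns series $F(x)=\sum f(n)a_nx^n$ in which $(a_n)$ is a linear recurrence and $f$ is polynomial on most congruence classes. The only earlier proof known to us is the original one, which runs as follows. A linear relation among rotations of $F$ is used to push a meromorphic continuation around the circle of convergence, while keeping the principal parts in $\Qbar(x)$. These principal parts define a second linear recurrence. The two recurrences are then matched root by root, using an inequality of Kulkarni, Mavraki, and Nguyen \cite{KMN} for power sums with arbitrary coefficients of small height. This shows that $f$ is given by rational functions on congruence classes, and a last argument shows that they are polynomials.

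We keep from \cite{BHN} the idea of playing rotations by roots of unity against the few exceptional classes, but make two changes. First, we work with the subseries of $F$ along congruence classes. Their singular sets are invariant under the rotations, so nothing has to be pushed around the circle. Second, we choose the polynomials that ought to represent $f$ \emph{in advance}, subtract them, and show that the remainder has no singular point. Meromorphic continuation, the second recurrence, and the inequality from \cite{KMN} all disappear.

The Subspace Theorem is still used once, for the growth of the unperturbed sequence $(a_n)$. Remark~\ref{rem:unavoidable} shows that every proof of Theorem~\ref{thm:main} yields this growth estimate. Our proofs of Theorem~\ref{thm:BC} and of the result on the Bell-Miles-Ward problem (Theorem~\ref{thm:BMW}) do not need it.

The tools are old. Locating singular points by means of roots of unity, when the coefficients vanish on congruence classes, goes back to Mandelbrojt \cite{Man} and Ostrowski \cite{Ost}, and both steps of Proposition~\ref{prop:analytic} are arguments of this kind. Step~1 is a dual form of the linear relation in \cite{BHN}, and it can also be seen as a periodic variant of P\'olya's gap theorem \cite{Pol}. No result from these four papers is assumed.

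\section{Stable series and almost quasi-polynomials}\label{sec:def}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and regard $\Qbar$ as a subfield of $\C$. The absolute logarithmic Weil height is denoted by $h$. For a non-zero element $\gamma$ of a number field $K\subset\C$, Liouville's inequality \cite[Section~1.5]{BG} reads
\begin{equation}\label{eq:Liouville}
e^{-[K:\Q]h(\gamma)}\leq|\gamma|\leq e^{[K:\Q]h(\gamma)}.
\end{equation}

Throughout, $\sum a_nx^n\in\Qbar[[x]]$ represents a rational function other than a polynomial, and $R\in(0,\infty)$ is its radius of convergence. Thus
$$a_n=P_1(n)\alpha_1^n+\cdots+P_r(n)\alpha_r^n\quad\text{for all large $n$,}$$
with distinct $\alpha_i\in\Qbar^*$, non-zero $P_i\in\Qbar[x]$, and $\max_i|\alpha_i|=1/R$. The \emph{dominant part} of $(a_n)$ is
$$u_n=\sum_{|\alpha_i|=1/R}P_i(n)\alpha_i^n,$$
so that $a_n-u_n=O(\rho^n)$ for some $\rho<1/R$. We fix $L\in\N$ such that $(\alpha_i/\alpha_k)^L=1$ whenever $\alpha_i/\alpha_k$ is a root of unity. The next two definitions restate those of \cite{BHN}.

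\begin{definition}
The series $\sum a_nx^n$ is stable if there are no $D,\ell\in\N$ such that $u_{Dm+\ell}=0$ for all $m\in\N_0$.
\end{definition}

\begin{example}\label{eg:product}
Let $a_n=\prod_i(\xi_i^n-1)$ for finitely many algebraic numbers $\xi_i$ that are not roots of unity. Expanding the product gives
$$u_n=\pm\prod_{|\xi_i|>1}\xi_i^n\prod_{|\xi_i|=1}(\xi_i^n-1),$$
which is non-zero for all $n\geq1$. So the series is stable, and $1/R=\prod_i\max\{|\xi_i|,1\}$.
\end{example}

\begin{definition}
Let $f:\ \N_0\rightarrow\C$. A congruence class is good if some polynomial agrees with $f$ at all large $n$ in the class, and bad otherwise. We call $f$ a quasi-polynomial if all classes modulo some $d\in\N$ are good. We call $f$ an almost quasi-polynomial if:
\begin{itemize}
\item[(P1)] its values lie in one number field $K$;
\item[(P2)] $h(f(n))=o(n)$;
\item[(P3)] the proportion of bad classes modulo $d$ tends to $0$ as $d$ runs through some increasing sequence of positive integers.
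\end{itemize}
\end{definition}

Under (P1), the polynomial attached to a good class lies in $K[x]$, by interpolation.

\begin{remark}\label{rem:good}
A subclass of a good class is good, so the proportion of bad classes cannot increase when the modulus is replaced by a multiple. Hence (P3) has two consequences.
\begin{itemize}
\item[(a)] For each $\eta>0$ there is a multiple $d$ of $L$ with at most $\eta d$ bad classes.
\item[(b)] Every class $j\bmod d$ contains a good class $\ell\bmod D$ with $d\mid D$. Indeed, take a multiple $D$ of $d$ for which the proportion of bad classes is less than $1/d$.
\end{itemize}
\end{remark}

Let $C$ be the circle $|x|=R$. A power series converging for $|x|<R$ is \emph{regular} at $z\in C$ if it extends analytically to a neighborhood of $z$, and it has $C$ as a \emph{natural boundary} if it is regular at no point of $C$. Recall that a series regular at every point of $C$ has radius of convergence greater than $R$. Here is the theorem to be proved \cite[Theorem~2.14]{BHN}.

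\begin{theorem}[Baril Boudreau-Holmes-Nguyen]\label{thm:main}
Assume that $\sum a_nx^n$ is stable and that $f$ is an almost quasi-polynomial. Put $F(x)=\sum_{n\geq0}f(n)a_nx^n$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $C$ is a natural boundary of $F$;
\item[(ii)] $F$ is a rational function.
\end{itemize}
Case (ii) occurs precisely when $f$ is a quasi-polynomial.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:BC}}
We start with the classical growth theorem of Evertse \cite{Eve} and van der Poorten-Schlickewei \cite{vdPS}; see also \cite[Appendix]{FH} and \cite[Corollary~3.2]{BHN}. It does not involve $f$. For completeness we include the standard deduction from the following two textbook results.

\smallskip
\noindent\emph{The Subspace Theorem} \cite[Section~7.2]{BG}. Let $K$ be a number field, with absolute values $\|\cdot\|_v$ normalized as in \cite{BG} so that the product formula holds, and put $H(\mathbf y)=\prod_v\max_i\|y_i\|_v$. Let $S$ be a finite set of places containing the archimedean ones, let $t\geq2$, and let $\epsilon>0$. For $v\in S$, let $\lambda_{v,1},\ldots,\lambda_{v,t}$ be independent linear forms on $K^t$. Then the non-zero $S$-integral vectors $\mathbf y\in K^t$ with $\prod_{v\in S}\prod_{i}\|\lambda_{v,i}(\mathbf y)\|_v<H(\mathbf y)^{-\epsilon}$ lie in finitely many proper subspaces.

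\smallskip
\noindent\emph{The Skolem-Mahler-Lech theorem} \cite{Lec}. Let $\beta_1,\ldots,\beta_t\in\C^*$, with no $\beta_i/\beta_k$ ($i\neq k$) a root of unity, and let $Q_1,\ldots,Q_t$ be polynomials, not all zero. Then $\sum_iQ_i(n)\beta_i^n=0$ for only finitely many $n\in\N$.

\begin{proposition}\label{prop:growth}
If $\sum a_nx^n$ is stable, then $|a_n|^{1/n}\to1/R$.
\end{proposition}
\begin{proof}
It is enough to prove this for $u_n$. If it fails, there is $\theta\in(0,1)$ such that $|u_n|\leq(\theta/R)^n$ for infinitely many $n$, which we may take in one class modulo $L$. On this class, merging the terms whose roots have the same $L$-th power gives
$$u_n=Q_1(n)\beta_1^n+\cdots+Q_t(n)\beta_t^n,$$
where the $Q_i\in\Qbar[x]$ are non-zero, $|\beta_i|=1/R$, and no $\beta_i/\beta_k$ ($i\neq k$) is a root of unity. Stability excludes $t=0$, and the bound on $|u_n|$ excludes $t=1$.

Choose $K\subset\C$ and $S$ such that the $\beta_i$ are $S$-units and the $Q_i$ have $S$-integral coefficients. Put $\mathbf y_n=(Q_i(n)\beta_i^n)_{i}$, so that $H(\mathbf y_n)\leq e^{O(n)}$. Let $w$ be the place with $\|\cdot\|_w=|\cdot|^\kappa$ for some $\kappa>0$. Take the $\lambda_{v,i}$ to be the coordinates, except that $\lambda_{w,1}$ is their sum. For the large $n$ under consideration, the product formula gives
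$$\prod_{v\in S}\prod_i\|\lambda_{v,i}(\mathbf y_n)\|_v=\left|\frac{u_n}{Q_1(n)\beta_1^n}\right|^\kappa\prod_{v\in S}\prod_i\|Q_i(n)\|_v\leq\theta^{\kappa n}n^{O(1)}<H(\mathbf y_n)^{-\epsilon}$$
with a fixed small $\epsilon>0$. So infinitely many $n$ satisfy one non-trivial relation $\sum_ic_iQ_i(n)\beta_i^n=0$, contrary to the Skolem-Mahler-Lech theorem.
\end{proof}

Everything else is elementary. For any polynomial $P$ and any class $j\bmod d$,
\begin{equation}\label{eq:rational}
\sum_{n\equiv j\bmod d}P(n)a_nx^n\quad\text{is rational, with poles only where some $(\alpha_ix)^d=1$.}
\end{equation}
Indeed, up to a polynomial it is the sum over $i$ of $\sum_{m\geq0}(PP_i)(dm+j)(\alpha_ix)^{dm+j}$, and this series is a polynomial divided by a power of $1-(\alpha_ix)^d$.

The next proposition is the heart of the proof. It involves neither stability nor heights.

\begin{proposition}\label{prop:analytic}
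Let $f:\ \N_0\rightarrow\C$ satisfy (P3) and $|f(n)|\leq e^{o(n)}$. If $F(x)=\sum f(n)a_nx^n$ is regular at some point of $C$, then there is a quasi-polynomial $q$ such that
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\big|(f(n)-q(n))a_n\big|^{1/n}<1/R.
\end{equation}
If $f$ takes values in a subfield of $\C$, then $q$ can be chosen with values in that subfield.
\end{proposition}
\begin{proof}
The series $F$ is regular along a closed arc $I\subset C$ of angle $2\pi\eta$ for some $\eta>0$. By Remark~\ref{rem:good}(a), there is a multiple $d$ of $L$ with $b\leq\eta d$ bad classes. Put $\zeta=\exp(2\pi\sqrt{-1}/d)$ and
$$F_j(x)=\sum_{n\equiv j\bmod d}f(n)a_nx^n,\qquad E=\{z\in C:\ (\alpha_iz)^d=1\ \text{for some $i$}\}.$$
Note that $F_j(\zeta x)=\zeta^jF_j(x)$ and $\zeta E=E$. Moreover,
\begin{equation}\label{eq:E}
\text{if $\omega$ is a root of unity and both $z$ and $\omega z$ lie in $E$, then $\omega^d=1$.}
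\end{equation}
For in that case $\omega^d=(\alpha_i/\alpha_k)^d$ for some $i$ and $k$. So $\alpha_i/\alpha_k$ is a root of unity, and its $d$-th power is $1$ because $L\mid d$.

\smallskip
\textbf{Step 1:} \emph{every $F_j$ is regular on $C\setminus E$.} For good $j$ this follows from \eqref{eq:rational}, so assume $b\geq1$ and let $z\in C\setminus E$. Multiplying $z$ by a power of $\zeta$ does not affect the regularity of any $F_j$ at $z$. Since $b\leq\eta d$, we may therefore assume that $z,\zeta z,\ldots,\zeta^{b-1}z$ all lie in $I$. Then the $b$ series
$$\sum_{j\ \mathrm{bad}}\zeta^{jk}F_j(x)=F(\zeta^kx)-\sum_{j\ \mathrm{good}}\zeta^{jk}F_j(x)\qquad(0\leq k<b)$$
are regular at $z$. The coefficients on the left form a $b\times b$ Vandermonde matrix with distinct nodes $\zeta^j$. Inverting it shows that $F_j$ is regular at $z$ for each bad $j$.

\smallskip
\textbf{Step 2:} \emph{subtracting a polynomial from $f$ removes the singular points in $E$.} Fix $j$. By Remark~\ref{rem:good}(b), the class $j\bmod d$ contains a class $\ell\bmod D$, with $d\mid D$, on which $f$ eventually agrees with a polynomial $q_j$. By Step~1 and \eqref{eq:rational},
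$$G(x)=\sum_{n\equiv j\bmod d}(f(n)-q_j(n))a_nx^n$$
is regular on $C\setminus E$. By the choice of $q_j$,
$$\sum_{\omega^D=1}\omega^{-\ell}G(\omega x)=D\sum_{n\equiv\ell\bmod D}(f(n)-q_j(n))a_nx^n$$
is a polynomial. Now let $z\in E$. On the left, each of the $d$ terms with $\omega^d=1$ equals $\omega^{j-\ell}G(x)=G(x)$. Every other term is regular at $z$, since $\omega z\notin E$ by \eqref{eq:E}. Hence $G$ is regular at $z$ too.

Thus $G$ is regular on all of $C$, and its radius of convergence exceeds $R$. Setting $q(n)=q_j(n)$ for $n\equiv j\bmod d$ gives \eqref{eq:small}. The last assertion holds because each $q_j$ agrees with $f$ at infinitely many integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is a quasi-polynomial, then (ii) holds by \eqref{eq:rational}. If (ii) holds, then (i) fails. It remains to show that if (i) fails, then $f$ is a quasi-polynomial.

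By (P1), (P2), and \eqref{eq:Liouville}, we have $|f(n)|\leq e^{o(n)}$. So Proposition~\ref{prop:analytic} provides a quasi-polynomial $q$ with values in $K$ satisfying \eqref{eq:small}. Put $\gamma_n=f(n)-q(n)\in K$. Proposition~\ref{prop:growth} turns \eqref{eq:small} into $\limsup|\gamma_n|^{1/n}<1$. On the other hand, $h(\gamma_n)\leq h(f(n))+O(\log n)=o(n)$, so \eqref{eq:Liouville} gives $|\gamma_n|\geq e^{-o(n)}$ whenever $\gamma_n\neq0$. Therefore $f(n)=q(n)$ for all large $n$.
\end{proof}

\begin{remark}\label{rem:unavoidable}
Proposition~\ref{prop:growth} is itself a special case of Theorem~\ref{thm:main}. Suppose that $|a_n|\leq(\theta/R)^n$ on an infinite set, where $0<\theta<1$. By repeated use of the pigeonhole principle, pick $n_1<n_2<\ldots$ in this set with $n_m\equiv n_k\bmod 2^k$ for all $m\geq k$. The indicator function $f$ of $\{n_1,n_2,\ldots\}$ has at most one bad class modulo $2^k$, so it is an almost quasi-polynomial. It is not a quasi-polynomial, since its support is infinite and has density zero. The theorem then says that $C$ is a natural boundary of $F$, although $F$ converges for $|x|<R/\theta$.
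\end{remark}

For the dynamical applications, the following lemma can replace Theorem~\ref{thm:main}. Its proof does not use Proposition~\ref{prop:growth}.

\begin{lemma}\label{lem:values}
Let $\sum a_nx^n$ be stable, and let $f:\ \N_0\rightarrow\C$ satisfy (P3) and $|f(n)|\leq e^{o(n)}$. Suppose that for infinitely many $c\in\C$ there is an infinite arithmetic progression on which $f=c$. Then $C$ is a natural boundary of $\sum f(n)a_nx^n$.
\end{lemma}
\begin{proof}
If not, then \eqref{eq:small} holds for some $q$, given by polynomials $q_0,\ldots,q_{d-1}$ on the classes modulo $d$. Let $f=c$ on the progression $n=Dm+\ell$. Passing to a subprogression, we may assume that $\ell\geq1$ and $d\mid D$. Then $f-q$ is given there by $P=c-q_j$, where $j\equiv\ell\bmod d$.

Suppose that $P\neq0$. By stability, $P(Dm+\ell)u_{Dm+\ell}$ is a non-zero polynomial-exponential sequence in $m$ whose roots have modulus $R^{-D}$, so its generating function has a pole of modulus $R^D$. Hence $\limsup|P(n)u_n|^{1/n}=1/R$ along the progression. The same then holds with $a_n$ in place of $u_n$, contradicting \eqref{eq:small}. So $c=q_j$, and there are at most $d$ such values $c$, contrary to the hypothesis.
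\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
The characteristic is a prime $p$. As in \cite{BHN}, we start from the following facts in \cite[Section~2 and Lemma~4.4]{BC}. One has $N_n(\varphi)=f(n)a_n$, where $a_n=\prod_i(\xi_i^n-1)$ and $1/f(n)$ is the inseparable degree of $\varphi^n-1$. This degree equals $r_n|n|_p^{s_n}$ for sequences $r_n\in\Q^*$ and $s_n\in\Z_{\leq0}$ with a common period $T$, and under our hypothesis it takes infinitely many values.

Put $f(0)=0$. Then $|f|\leq1$, and $f$ is constant on the class $n\bmod Tp^m$ whenever $p^m\nmid n$. So (P3) holds, and each value $f(n)$ with $n\geq1$ is taken on a whole progression. By Example~\ref{eg:product} and Lemma~\ref{lem:values}, the series $\sum N_n(\varphi)x^n=x\zeta_\varphi'(x)/\zeta_\varphi(x)$ is regular at no point of the circle $|x|=1/\Lambda$. If $\zeta_\varphi$ were regular at a point of this circle, it would be regular and non-zero at a nearby point of the circle, and $x\zeta_\varphi'/\zeta_\varphi$ would be regular there.
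\end{proof}

\section{A further application}
Lemma~\ref{lem:values} also gives an elementary proof of \cite[Theorem~4.6]{BHN}, which removes a dominant root hypothesis from \cite[Theorem~15]{BMW}. In this section, for a finite place $v$ of a number field $K$ lying above the prime $p$, we use the normalization $|a|_v=|\mathrm N_{K_v/\Q_p}(a)|_p$.

\begin{theorem}[Baril Boudreau-Holmes-Nguyen]\label{thm:BMW}
For $1\leq j\leq k$, let $S_j$ be a finite set of finite places of a number field $K_j$, and suppose that $\xi_j\in K_j$ is not a root of unity. Put
$$c_n=\prod_{j=1}^k\bigg(|\mathrm N_{K_j/\Q}(\xi_j^n-1)|\prod_{v\in S_j}|\xi_j^n-1|_v\bigg),\qquad Z(x)=\exp\left(\sum_{n=1}^\infty\frac{c_n}{n}x^n\right).$$
Let $W$ be the set of pairs $(j,v)$ with $v\in S_j$ and $|\xi_j|_v=1$. If $W$ is empty, then $Z$ is rational. Otherwise its circle of convergence is a natural boundary.
\end{theorem}
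\begin{proof}
Let $M=\prod_j\prod_{v\in S_j}\max\{|\xi_j|_v,1\}\in\Q$. For $n\geq1$ we have $c_n=f(n)a_n$, where
$$f(n)=\prod_{(j,v)\in W}|\xi_j^n-1|_v\in(0,1],\qquad a_n=M^n\prod_j|\mathrm N_{K_j/\Q}(\xi_j^n-1)|.$$
The sign of each norm depends only on the parity of $n$. So, with fixed signs,
$$a_n=\pm(\pm M)^n\prod_j\prod_{\sigma:\ K_j\rightarrow\C}(\sigma(\xi_j)^n-1),$$
and $\sum a_nx^n$ is stable by Example~\ref{eg:product}. If $W$ is empty, then $c_n=\sum_im_i\alpha_i^n$ with $m_i\in\Z$, and $Z(x)=\prod_i(1-\alpha_ix)^{-m_i}$.

Suppose that $W$ is not empty, and put $f(0)=0$. For $(j,v)\in W$ and $m\in\N$, let $e_{j,v}(m)$ be the order of $\xi_j$ modulo the $m$-th power of the maximal ideal at $v$. It tends to infinity with $m$, and $|\xi_j^n-1|_v$ is constant on each non-zero class modulo $e_{j,v}(m)$. Let $d_m$ be the product of these orders over $W$. Then $f$ is constant on the class $n\bmod d_m$ whenever no $e_{j,v}(m)$ divides $n$.

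The remaining classes have proportion at most $\sum_W1/e_{j,v}(m)\to0$, which gives (P3). Taking $m$ large also shows that each value $f(n)$ with $n\geq1$ is taken on a whole progression. There are infinitely many such values, because $0<f(d_m)\to0$. By Lemma~\ref{lem:values}, the circle $C$ is a natural boundary of $xZ'/Z=\sum c_nx^n$, and we pass to $Z$ as in the proof of Theorem~\ref{thm:BC}.
\end{proof}

\end{document}
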